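# The distance to the harmonic bound in online fair division with upgrades

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Teh showed that the optimal maximin-share factor for $n$ agents under item-level upgrades is $1/H_n-\Delta_n$, where $e^{-(1+o(1))n}\le\Delta_n\le e^{-c(\log n)^{3/2}}$. We give a fixed picking sequence whose loss is at most $\exp(-n/(\log n)^{1+o(1)})$. For almost all $n$, no algorithm can improve this exponent by more than a factor $(\log\log n)^{1+o(1)}$. We also lower the impossibility bound for bundle-level upgrades from $10/11$ to $8/9$ for every $n\ge4$.

## 1. Introduction

### Model

Indivisible goods arrive one at a time, and their number is unknown. There are $n$ agents with nonnegative additive valuations. When a good arrives, its values are revealed, and a deterministic algorithm outputs a complete allocation of all goods seen so far. Reassignments are restricted in one of two ways.

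- Under **item-level upgrades**, each agent's old goods must map injectively to goods in her new bundle that she values at least as much.
- Under **bundle-level upgrades**, no agent's total value may decrease.

An agent's *maximin share* (MMS) is the largest value she can secure by partitioning the goods into $n$ parts and taking the worst one. An algorithm guarantees $\alpha$-MMS if, after every arrival, every agent has at least $\alpha$ times her MMS.

Let $\alpha_n$ be the supremum of the guarantees achievable with item-level upgrades. Let $\alpha_n^{\rm ord}\le\alpha_n$ be the same supremum for *ordinal* algorithms, which use only the agents' rankings of goods. Put
$$H_n=\sum_{r=1}^n\frac1r,\qquad \Delta_n=\frac1{H_n}-\alpha_n .$$

### Previous results

For offline ordinal algorithms, Amanatidis, Birmpas and Markakis [1] proved the upper bound $1/H_n$, and Halpern and Shah [5] achieved $1/(2H_n)$. Huang and Teh [6] introduced the online model above. Their results, which to our knowledge are the best known, give
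$$e^{-(1+o(1))n}\ \le\ \Delta_n\ \le\ \frac1{H_n}-\alpha_n^{\rm ord}\ \le\ e^{-c(\log n)^{3/2}}\tag{1}$$
for some $c>0$ and all large $n$. The last inequality is their Theorem 3.3 and rests on an exponential-sum estimate from [7]. The first follows from an explicit bound in their appendix involving $\operatorname{lcm}(1,\dots,n)$. They also determined $\alpha_n$ for $n\le33$.

For bundle-level upgrades and $n\ge3$, they placed the optimal factor between $(n-1)/(2n-3)$ and $10/11$.

### New results

Logarithms are natural. Put
$$\rho_n=\exp\left(-\frac{n}{1500\,\log n\,\log\log\log n}\right).$$

**Theorem 1.**

**(a)** For all sufficiently large $n$, an explicit fixed picking sequence guarantees $(1/H_n-\rho_n)$-MMS with item-level upgrades.

**(b)** There is an absolute constant $C$ such that
$$\alpha_n\le\frac1{H_n}-\exp\left(-\frac{Cn\log\log n}{\log n}\right)$$
for all but $O(N\log\log N/\log N)$ of the integers $n\le N$.

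**(c)** For all sufficiently large $n$, we have $\alpha_n-\alpha_n^{\rm ord}\le\rho_n\Delta_n$.

The bounds (1) leave $\log(1/\Delta_n)$ anywhere between order $(\log n)^{3/2}$ and order $n$. With part (a), it is $n^{1+o(1)}$. For almost all $n$, parts (a) and (b) give
$$\frac{n}{\log n}\cdot\frac1{1500\log\log\log n}\ \le\ \log\frac1{\Delta_n}\ \le\ \frac{n}{\log n}\cdot C\log\log n .$$
Part (c) says that the benefit of knowing cardinal values is negligible even compared with $\Delta_n$.

**Theorem 2.** For $n\ge4$, no algorithm with bundle-level upgrades guarantees $\alpha$-MMS with $\alpha>8/9$, even for identical valuations.

### Method

We use the deadline sequences of [1, 5, 6]. The new ingredient is the following inequality, for which [6] obtains a range $y\le\exp(c(\log n)^{3/2})$.

**Theorem 3.** Let $Y_n=\exp\big(n/(1400\log n\log\log\log n)\big)$. For all sufficiently large $n$ and all real $y\in[0,Y_n]$,
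$$\sum_{r=1}^n\left\lfloor\frac yr+\frac1{\log n}\right\rfloor\le yH_n .\tag{2}$$

The proof uses divisibility instead of exponential sums. If (2) fails, then $y$ is close to a multiple of $r$ for most $r\le n$. We show that most of these multiples are the same integer. That integer has so many prime factors that it must be very large. Gluing nearby multiples in this way is in the spirit of the unit-fraction arguments of Croot [4] and Bloom [2], and of Walsh's work on phase relations [9]. We use no results from those papers.

### Notation and standard facts

Write $\|w\|$ for the distance from $w$ to the nearest integer, and let $\Lambda_k=\operatorname{lcm}(1,\dots,k)$. We use two standard facts [8].

- **Prime number theorem.** We have $\pi(x)=\operatorname{li}(x)+O(x/\log^5x)$. In particular, $\Lambda_k=e^{(1+o(1))k}$, and the product of the primes in $(x/2,x]$ is $e^{(1/2+o(1))x}$.
- **Mertens' theorem.** The sum of $1/q$ over prime powers $q\in(x,x']$ is $\log(\log x'/\log x)+O(1/\log x)$.

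## 2. Two counting conditions

The first lemma is from [6] and uses the monotonicity of picking sequences [3]. We include its proof for completeness.

**Lemma 4.** Let $0<\alpha<1$, and suppose that
$$\sum_{r=1}^n\left\lceil\frac{\alpha(x+r)}r\right\rceil\le n+x\tag{3}$$
for every integer $x\ge0$. Then a fixed picking sequence guarantees $\alpha$-MMS with item-level upgrades.

*Proof.* Agent $i$, with $r=n-i+1$, requests turns with deadlines $i+\lfloor jr/\alpha\rfloor$ for $j=0,1,\dots$. For $t\ge i$, exactly $\lceil\alpha(t-i+1)/r\rceil$ of her deadlines are at most $t$. The total number of requests due by time $t$ is therefore $t$ when $t\le n$, and at most $t$ when $t>n$, by (3). Listing the requests by deadline gives a sequence that starts with $1,\dots,n$ and meets every deadline.

After each arrival, let the agents pick from all goods seen so far in this order, breaking ties by arrival time. When a good is added, induction over the turns shows that the set available at each old turn is the previously available set plus one good. Each old turn's pick thus weakly improves, so the update is an item-level upgrade.

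Let $w_1\ge w_2\ge\cdots$ be agent $i$'s values for the goods, padded with zeros. A pick at turn $t$ gives her at least $w_t$. She owns at least $\alpha(t-i+1)/r$ of the turns $i,\dots,t$. By summation by parts, her value is at least
$$\sum_{t\ge i}\frac{\alpha(t-i+1)}r\,(w_t-w_{t+1})=\frac\alpha r\sum_{t\ge i}w_t .$$
At least $r$ parts of her MMS partition avoid her best $i-1$ goods. Hence $\sum_{t\ge i}w_t$ is at least $r$ times her MMS. ∎

The next lemma is a near converse. Its proof adapts the adversary of [6].

**Lemma 5.** Let $\varepsilon=1-\alpha_nH_n$. Then $\varepsilon\ge0$, and for every integer $x\ge0$ there are integers $c_1,\dots,c_n$ with
$$\sum_{r=1}^nc_r=n+x,\qquad c_r\ge\frac{\alpha_n(x+r)}r-n\varepsilon\quad(1\le r\le n).$$

*Proof.* We may assume $\alpha_n>0$. Fix $x$ and an algorithm with guarantee $\alpha\in(0,1]$. Let $Z$ be a large integer, and put $q=1-1/Z$ and $K=n+x+Z$.

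*Phase 1.* Present goods $g_1,\dots,g_{n+x}$. An agent who holds nothing before $g_j$ arrives values it at $K^{-j}$. An agent whose bundle first became nonempty at arrival $i<j$ values it at $qK^{-i}$.

After $n$ arrivals every MMS is positive, so every agent holds one good. Bundle sizes never decrease, so exactly one bundle becomes nonempty at each arrival $i\le n$. Call its owner agent $i$, and multiply her values by $K^i$. She now values each of $g_1,\dots,g_{i-1}$ at $K$ or more, $g_i$ at $1$, and each later phase-1 good at $q$. All goods after phase 1 will be worth less than $q$ to her.

By induction on $i$, agent $i$ holds $g_i$ from arrival $i$ onward. Indeed, $g_1,\dots,g_{i-1}$ stay with the earlier agents. So she receives $g_i$ at arrival $i$, and no replacement is ever available.

Now index the agents by $r=n-i+1$. Let $c_r$ be the size of the corresponding bundle after phase 1.

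*Phase 2.* Choose numbers $T_r\in[r,Z]$. Present $Z^3$ goods, each worth $T_r/Z^3$ to the agent with index $r$. A phase-1 good can be replaced only by a phase-1 good, so each agent keeps exactly $c_r$ of those. If she receives a fraction $f_r$ of the new goods, her final value is at most $c_r+f_rT_r$.

To bound her MMS, put $g_1,\dots,g_{i-1}$ in singleton parts. Spread the other $x+r$ phase-1 goods over $r$ parts whose sizes differ by at most one, counting each good as worth $q$. Since $T_r\ge r$, a fractional distribution of the new goods equalizes these parts at $(q(x+r)+T_r)/r\le K$. Rounding down loses at most $Z^{-2}$ per part. Therefore
$$c_r+f_rT_r\ge\alpha\,\frac{q(x+r)+T_r}r-Z^{-2}.\tag{4}$$

Let $Z\to\infty$. Whenever $T_s=Z$, inequality (4) gives $f_s\ge\alpha/s-o(1)$. Taking $T_s=Z$ for all $s$ shows that $\alpha H_n\le1$.

Next take $T_r=r$ for one index $r$, and $T_s=Z$ for the others. Then $f_r\le1-\alpha H_n+\alpha/r+o(1)$, and (4) gives
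$$c_r\ge\frac{\alpha(x+r)}r-r(1-\alpha H_n)-o(1).$$
The counts are determined before phase 2, so the same counts satisfy this inequality for every $r$. There are only finitely many possible count vectors. Passing to subsequences as $Z\to\infty$, and then as $\alpha\to\alpha_n$, proves the lemma. ∎

## 3. Proof of Theorem 3

Throughout this section $n$ is sufficiently large, uniformly in $y$, and
$$L=\log n,\qquad \ell=\log L,\qquad a=1/L,\qquad \delta=\ell^6/L .$$

First suppose $y\le n/2$. Put $b=\lfloor y/(1-a)\rfloor\le3n/5$. The terms of (2) with $r>b$ vanish, and $H_n-H_b\ge2/5$, where $H_0=0$. So the sum in (2) is at most
$$yH_b+ab\le y(H_b+1/5)\le yH_n .$$

Now suppose that $y>n/2$ and that (2) fails. We will show that $y>Y_n$. Put
$$t_r=\frac yr-\left\lfloor\frac yr+a\right\rfloor\in[-a,1-a),\qquad S^\pm=\sum_{r\le n}\max(\pm t_r,0).$$
The failure of (2) says that $S^+<S^-$. Hence
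$$\sum_{r\le n}\|y/r\|\le S^++S^-<2S^-\le\frac{2n}L .\tag{5}$$

Let $z_r$ be a multiple of $r$ nearest to $y$. We use the following observation twice.

**Lemma 6.** If $\|y/(jr)\|<1/(2k)$ for $j=1,\dots,k$, then $r\Lambda_k$ divides $z_r$, and $|y-z_r|<r/2$.

*Proof.* For each $j\le k$, some multiple of $jr$ lies at distance less than $jr/(2k)\le r/2$ from $y$. At most one multiple of $r$ is that close to $y$. So all these multiples equal $z_r$. ∎

### Step 1. One integer near $y$ has most small integers as divisors

Put
$$k=\lceil3\ell\rceil,\qquad Q=L^2,\qquad N=\lfloor n/(kQ)\rfloor .$$
Then $\Lambda_k=L^{3+o(1)}\ge Q$.

Call $r\le n/k$ *good* if it satisfies the hypothesis of Lemma 6 with this $k$, and *bad* otherwise. By (5), at most $4kn/L$ integers $s\le n$ have $\|y/s\|\ge1/(2k)$. Each such $s$ makes at most $k$ values of $r$ bad. So at most $4k^2n/L$ integers are bad.

Let $\mathcal Q$ be the set of primes in $(Q/2,Q]$. Then $|\mathcal Q|\ge Q/(5\ell)$ and $\sum_{q\in\mathcal Q}1/q\le1$. Let $\omega(r)$ count the members of $\mathcal Q$ that divide $r$. We have $\omega(r)\le k+\binom{\omega(r)}k$ and
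$$\sum_{r\le n}\binom{\omega(r)}k\le\frac n{k!}\Big(\sum_{q\in\mathcal Q}\frac1q\Big)^k\le\frac nL .$$
The number of pairs $(m,q)$ with $m\le N$, $q\in\mathcal Q$ and $mq$ bad is therefore at most
$$\sum_{r\text{ bad}}\omega(r)\le\frac{5k^3n}L .$$

Call $m\le N$ *typical* if $mq$ is good for at least two thirds of the primes $q\in\mathcal Q$. The number of atypical $m$ is at most
$$\frac{15k^3n}{L|\mathcal Q|}=O\left(\frac{\ell^5N}L\right)\le\delta N .$$

Let $m$ be typical, and suppose $mq$ and $mq'$ are good. By Lemma 6, $z_{mq}-z_{mq'}$ is a multiple of $m\Lambda_k$, and its absolute value is less than $mQ\le m\Lambda_k$. So it is zero. Call the common value $w_m$. It is divisible by $m$ and by at least two thirds of the primes in $\mathcal Q$, and $|y-w_m|\le n/(2k)$.

For typical $m$ and $m'$, the difference $w_m-w_{m'}$ is divisible by at least $|\mathcal Q|/3$ distinct primes. Their product is at least $2^{|\mathcal Q|/3}>n$, so $w_m=w_{m'}$. We have found an integer $z$ such that
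$$|y-z|\le\frac n{2k},\qquad m\mid z\ \text{ for all but at most }\delta N\text{ integers }m\le N.\tag{6}$$
Since $y>n/2$, this integer is positive.

### Step 2. Non-divisors of $z$ are sparse at every scale

We claim that
$$\#\{r\le R:\ r\nmid z\}\le5\delta R\qquad(0<R\le n).\tag{7}$$

For each prime, take its least power that does not divide $z$. Let $\mathcal D$ be the set of these powers that are at most $n$. Every $r\le n$ with $r\nmid z$ is a multiple of a member of $\mathcal D$. So it suffices to show that $\sum_{q\in\mathcal D}1/q\le5\delta$.

By Mertens' theorem, the members of $\mathcal D$ in $(N,n]$ contribute $O(\ell/L)\le\delta$.

For a member $q\le N$, (6) gives $N/(2q)\le\lfloor N/q\rfloor\le\delta N$, so $1/q\le2\delta$. Suppose these members contributed more than $4\delta$. Then some subset of them would have reciprocal sum $s\in(4\delta,6\delta]$. They are pairwise coprime, so by Bonferroni's inequality at least
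$$\frac{Ns}2-\frac{Ns^2}2>\delta N$$
integers $m\le N$ would be multiples of one of them. This contradicts (6), and (7) follows.

### Step 3. The sum (5) is much smaller

Put $E=5a\delta n$ and $u=|y-z|$. We claim that $S^-\le2E$.

By (7), the indices $r\nmid z$ contribute at most $E$ to $S^-$. The indices $r\le2u$ contribute at most $2au$. Call the remaining indices *regular*. For these, $t_r\equiv(y-z)/r\pmod 1$ and $u/r<1/2$.

*Case $y\ge z$.* Each regular $r$ has $t_r=u/r\ge0$, so $S^-\le E+2au$. At least $n/3$ indices are regular, so $u/3\le S^+<S^-$. Thus $S^-\le E+6aS^-$, which proves the claim.

*Case $y<z$.* A regular $r$ has $t_r=-u/r$ if $r\ge uL$, and $t_r=1-u/r>1/2$ if $r<uL$. Hence
$$S^-\le E+2au+\sum_{uL\le r\le n}\frac ur .\tag{8}$$
If $u\le n/L^3$, the last two terms total $O(n/L^2)\le E$, and the claim follows.

Otherwise put $R=\min(uL,n)$, so that $u\le R/(2k)$. By (7), at least $R-2u-1-5\delta R\ge R/2$ regular indices are smaller than $R$. Therefore
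$$R/4\le S^+<S^- .$$
The sum in (8) is empty unless $R=uL$. In that case it is at most
$$u\left(1+\log\frac n{uL}\right)\le\frac RL(1+2\ell).$$
Also $2au\le R/L$. So the last two terms of (8) total at most $R/8<S^-/2$, and the claim follows.

Substituting the claim into (5) gives
$$\sum_{r\le n}\|y/r\|\le4E=\frac{20\,\ell^6n}{L^2}.\tag{9}$$

### Step 4. Many large primes divide $z$

Put
$$\kappa=\lceil10\log\ell\rceil,\qquad M=10L,\qquad P=\frac n{\kappa M}.$$
Then $\Lambda_\kappa=\ell^{10+o(1)}>20\ell^9$.

There are at least $P/(3L)$ primes $p\in(P/2,P]$. All of them exceed $\sqrt n$, so the sets $\{ps:s\le\kappa M\}$ are disjoint subsets of $\{1,\dots,n\}$. By (9) and Markov's inequality, at least $P/(6L)$ of these primes satisfy
$$\sum_{s\le\kappa M}\left\|\frac y{ps}\right\|\le\frac{20\ell^6n}{L^2}\cdot\frac{6L}P=1200\,\kappa\ell^6\le\ell^7.\tag{10}$$
Fix such a prime $p$. We show that $p\mid z$.

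Call a prime $m\in(M/2,M]$ *useful* if
$$\|y/(jpm)\|\le\ell^9/L\qquad\text{for all }j\le\kappa .$$
The products $jm$ are distinct because $m>\kappa$. So by (10), at most $L/\ell^2$ primes in $(M/2,M]$ are not useful.

Let $m$ be useful. Since $\ell^9/L<1/(2\kappa)$, Lemma 6 shows that $pm\Lambda_\kappa$ divides $z_{pm}$. Moreover,
$$|y-z_{pm}|\le pm\,\ell^9/L\le10p\ell^9 .$$
Any two of these integers differ by a multiple of $p\Lambda_\kappa$, and by at most $20p\ell^9<p\Lambda_\kappa$. So they all equal one integer $w$. This integer is divisible by $p$ and by every useful $m$, and
$$|w-z|\le10p\ell^9+\frac n{2k}\le n .$$

By (7), at most $5\delta M=50\ell^6$ primes $m\le M$ fail to divide $z$. The product of the useful primes that divide $z$ therefore has logarithm at least
$$(5+o(1))L-\left(\frac L{\ell^2}+50\ell^6\right)\log M=(5+o(1))L .$$
This product exceeds $n$ and divides $w-z$. Hence $w=z$, and so $p\mid z$.

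Thus the positive integer $z$ has at least $P/(6L)$ prime factors larger than $\sqrt n$. Since $\kappa\le11\log\ell$,
$$y\ge z-n\ge e^{P/12}-n\ge\exp\left(\frac n{1320\,L\log\ell}\right)-n>Y_n .$$
This proves Theorem 3. ∎

## 4. Proof of Theorem 1(a) and (c)

Let $n$ be large, so that $n^3/Y_n\le\rho_n$. For $0<\alpha\le1/H_n$ and $0\le x\le Y_n$, Theorem 3 with $y=\alpha x$ gives
$$\sum_{r=1}^n\left\lceil\frac{\alpha(x+r)}r\right\rceil\le n+\sum_{r=1}^n\left\lfloor\frac{\alpha x}r+\frac1{\log n}\right\rfloor\le n+\alpha xH_n\le n+x .$$
So condition (3) needs to be checked only for $x>Y_n$.

**Part (a).** Take $\alpha=(1-n/Y_n)/H_n$. For $x>Y_n$, the left side of (3) is at most
$$n+\alpha n+\alpha H_nx\le n+n+x-\frac{nx}{Y_n}\le n+x .$$
By Lemma 4, the deadline sequence for this $\alpha$ guarantees $\alpha$-MMS, and $\alpha\ge1/H_n-\rho_n$. ∎

**Part (c).** Let $\varepsilon=1-\alpha_nH_n=H_n\Delta_n$, and take $\alpha=\alpha_n-n^2\varepsilon/Y_n$. Part (a) and Lemma 5 give $0<\alpha\le1/H_n$.

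Fix $x>Y_n$, and take the integers $c_r$ from Lemma 5. Since $(x+r)/r\ge Y_n/n$,
$$\frac{\alpha(x+r)}r\le\frac{\alpha_n(x+r)}r-n\varepsilon\le c_r .$$
Taking ceilings and summing gives (3). Hence $\alpha_n^{\rm ord}\ge\alpha$, and
$$\alpha_n-\alpha_n^{\rm ord}\le\frac{n^2H_n}{Y_n}\,\Delta_n\le\rho_n\Delta_n .\qquad∎$$

## 5. Proof of Theorem 1(b)

It suffices to treat $n\in(N/2,N]$ for large $N$ and then sum over dyadic ranges. In this section,
$$L=\log N,\qquad\ell=\log L,\qquad\gamma=\frac1{8L},\qquad\eta=e^{-N/L}.$$

Let $\langle w\rangle\in(-1/2,1/2]$ be the representative of $w$ modulo $1$. For an integer $A$, put
$$F_n(A)=\sum_{r\le n}\langle A/r\rangle .$$
Call $A$ *flat* if $\|A/r\|\le\gamma$ for all $r\le N$. Since $2\gamma<1/2$, flat integers $A$ and $A'$ satisfy
$$F_n(A-A')=F_n(A)-F_n(A').\tag{11}$$

The plan is to find a small, nearly flat integer $A>0$ with $F_n(A)$ negative, and then apply Lemma 5.

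### Step 1. A small flat integer

We use Dirichlet's box principle. Let $B$ be the product, over primes $p\le N/L$, of the largest power of $p$ that is at most $N$. Then
$$\log B\le\pi(N/L)\,L=O(N/L).$$
Every $r\le N$ either divides $B$ or has the form $pm$, where $p\in(N/L,N]$ is prime and $m\le N/p$. In the second case, $m$ divides $\lambda_p:=\Lambda_{\lfloor N/p\rfloor}$.

For each prime $p\in(N/L,N]$, split $[0,1)$ into $\lceil\lambda_p/\gamma\rceil$ equal intervals. Colour each multiple $A$ of $B$ by recording, for every such $p$, the interval that contains the fractional part of $A/(p\lambda_p)$. By Mertens' theorem, the number $U$ of colours satisfies
$$\log U=O\Big(\sum_{N/L<p\le N}\big(N/p+\ell\big)\Big)=O(N\ell/L).$$

If $A$ and $A'$ have the same colour, then $\|(A-A')/(p\lambda_p)\|\le\gamma/\lambda_p$ for each such $p$. Multiplying by the integer $\lambda_p/m$ shows that $A-A'$ is flat. Two of $0,B,\dots,UB$ have the same colour. So there is a flat multiple $A_0$ of $B$ with
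$$1\le A_0\le UB=e^{O(N\ell/L)} .$$

### Step 2. For most $n$, the sum $F_n(A_0)$ is not tiny

Call $n\in(N/2,N]$ *exceptional* if $|F_n(A_0)|<\eta$. Split $(N/2,N]$ into $O(L^2)$ blocks of at most $N/(2L^2)$ consecutive integers. In each block that contains exceptional integers, let $n'\le n''$ be the first and the last of them.

The difference $F_{n''}(A_0)-F_{n'}(A_0)$ is a rational number with denominator at most $N^{N/(2L^2)}=\eta^{-1/2}$. Its absolute value is less than $2\eta<\eta^{1/2}$, so it is zero. Hence
$$\sum_{n'<r\le n''}\frac{A_0}r\in\mathbb Z .$$
A prime $p\in(n',n'']$ exceeds $N/2$, so it divides only one denominator in this sum. Therefore $p\mid A_0$.

By the prime number theorem, $(n',n'']$ contains at least $(n''-n')/L-O(N/L^5)$ primes. On the other hand, $A_0$ has only $O(N\ell/L^2)$ prime factors above $N/2$. Summing over the blocks, the number of exceptional integers is at most
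$$\sum(n''-n'+1)=O(N\ell/L).$$

### Step 3. Making the sign negative

Fix a non-exceptional $n$. We construct an integer $A$ with
$$1\le A\le e^{O(N\ell/L)},\qquad\|A/r\|\le2\gamma\ \ (r\le n),\qquad F_n(A)\le-\eta/2.\tag{12}$$

If $F_n(A_0)\le-\eta$, take $A=A_0$.

Otherwise $F_n(A_0)\ge\eta$. Let $V=\lceil4N/\eta\rceil$. Among the integers $2jA_0$ with $0\le j\le UV$, some colour class has at least $V+1$ members. Fix one member $A^*$. For every member $A'$, the integer $A'-A^*$ is flat, and $F_n(A'-A^*)\in[-N,N]$. So two members $A'<A''$ give values that differ by at most $\eta/2$.

Their difference $A_1=A''-A'$ is flat and lies in $[2A_0,\,2UVA_0]$. By (11), $|F_n(A_1)|\le\eta/2$. Using (11) again, $A=A_1-A_0$ satisfies (12).

### Step 4. The impossibility bound

Write $\alpha=\alpha_n$ and $\varepsilon=1-\alpha H_n\ge0$. Part (a) gives $\alpha\ge1/(2L)=4\gamma$. Define the integers
$$k_r=\frac Ar-\Big\langle\frac Ar\Big\rangle,\qquad J=\sum_{r\le n}k_r=AH_n-F_n(A),\qquad x=J-1 .$$
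By (12), we have $x\ge0$ and $\alpha J\ge A-\varepsilon A+\alpha\eta/2$.

For every $r\le n$,
$$\frac Ar+\frac{\alpha(r-1)}r\ge k_r .$$
For $r=1$ this is an equality. For $r\ge2$ it follows from $\alpha(r-1)/r\ge\alpha/2\ge2\gamma$. Consequently
$$\frac{\alpha(x+r)}r=\frac{\alpha J+\alpha(r-1)}r\ge k_r+\frac{\alpha\eta/2-\varepsilon A}r .$$

Suppose that $\varepsilon(A+n^2)<\alpha\eta/2$. Then the last fraction exceeds $n\varepsilon$ for every $r\le n$. The integers of Lemma 5 must then satisfy $c_r\ge k_r+1$. This gives
$$n+x=\sum_rc_r\ge J+n=n+x+1,$$
a contradiction. Therefore
$$\Delta_n=\frac\varepsilon{H_n}\ge\frac{\alpha\eta}{2H_n(A+n^2)}\ge e^{-O(N\ell/L)} .$$
Since $n>N/2$, this proves part (b). ∎

## 6. Proof of Theorem 2

As in [6], we force one agent to receive more than she can later be allowed to keep. The instance is new. All agents have the same valuation. Present $n-4$ goods of value $37$, and then goods of values
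$$7,\ 5,\ 5,\ 4,\ 4,\ 3,\ 3,\ 3,$$
which total $34$. Suppose an algorithm guarantees $\alpha>8/9$.

The large goods as singletons, together with $\{7,3\},\{5,3\},\{5,3\},\{4,4\}$, show that the MMS is at least $8$. Values are integers and $8\alpha>7$, so every agent has at least $8$.

Let $S$ be the set of agents without a large good. Then $|S|\ge4$ and $8|S|\le34$, so $|S|=4$. Some agent in $S$ holds the good of value $7$, since otherwise $S$ would share at most $27<32$. She needs another good, so her value is at least $10$.

Now present a good of value $2$. The parts $\{7,2\},\{5,4\},\{5,4\},\{3,3,3\}$ show that the MMS is at least $9$. Since $9\alpha>8$, every agent needs at least $9$.

The small goods total $36$. Each of the $n-4$ agents outside $S$ must keep value at least $37$, so each of them still holds a large good. The four agents in $S$ therefore share at most $36$. But they need at least $10+3\cdot9=37$, a contradiction. ∎

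## 7. What remains open

Theorem 1 is asymptotic, and its proof gives no useful threshold for moderate $n$. Part (b) is proved only outside a set of density zero. For the remaining $n$, the first inequality in (1) is still the best bound we know. Part (c) does not decide whether $\alpha_n=\alpha_n^{\rm ord}$ exactly. For bundle-level upgrades, we have not improved the guarantee $(n-1)/(2n-3)$ of [6].
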